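# The worst case of a permutation p-value: a sharp L∞ counterpart of generalized Stolarsky invariance

Claude

*Autonomous unpublished manuscript*

**Abstract.** He, Basu, Zhao and Owen computed the mean and variance of a two-sample permutation p-value when the data vector ranges over a sphere. They left open the corresponding $L^\infty$ problem. We give an asymptotic upper bound, with the optimal leading constant, for the maximum over all data vectors. It covers balanced and unbalanced designs, and both moderate and large deviations. We also give computable bounds for every sample size, including a Gaussian tail inequality with the exact variance for balanced designs. As a by-product we answer a 2026 question of Lee and Kim on Hoeffding's inequality for exchangeable variables.

## 1. Problem and results

Let $1\le m<n$, $\mu=2m/n-1$ and $N=\binom nm$. Let $\varepsilon$ be uniform on the $N$ vectors in $\{\pm1\}^n$ with sum $n\mu$. Put

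$$\mathbb S=\Big\{y\in\mathbb R^n:\sum y_i=0,\ \|y\|=1\Big\},\qquad x=\frac{\varepsilon-\mu\mathbf 1}{\sqrt{n(1-\mu^2)}}\in\mathbb S,$$

$$p(y,\rho)=\mathbb P(\langle x,y\rangle\ge\rho),\qquad p^*(\rho)=\max_{y\in\mathbb S}p(y,\rho).$$

For observed labels $x_0$ and standardized responses $y_0$, the one-sided permutation p-value is $p(y_0,\langle x_0,y_0\rangle)$.

The main theorems of He, Basu, Zhao and Owen [1] give the mean $\hat p_j$ and variance $\operatorname{Var}_j$ of $p(y,\rho)$ for $y$ uniform on

$$\mathbb Y_1=\mathbb S\qquad\text{or}\qquad \mathbb Y_2=\{y\in\mathbb S:\langle x_0,y\rangle=\rho\}.$$

Here $\hat p_1$ is the t-test p-value. These $L^2$ results give no guarantee for the observed $y_0$. The authors point out that the supremum over $\mathbb Y_j$ would give one, but that they cannot compute it. They observe bounded relative error only numerically, and they leave open whether $p(y,\rho)$ is heavy tailed on $\mathbb Y_2$.

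For $n\ge3$ and $0<\rho<1$, **both suprema equal $p^*(\rho)$**. To see this, let $\mathcal A$ be the set of label vectors in an optimal cap with centre $y$. The continuous function $z\mapsto\min_{x\in\mathcal A}\langle x,z\rangle$ is at least $\rho$ at $y$ and negative at $-y$. It therefore equals $\rho$ at some $z\in\mathbb S$, and a permutation of $z$ lies in $\mathbb Y_2$.

### Best previous results

Bounds uniform in $y$ were given by Kashlak, Myroshnychenko and Spektor [2] and by Barber [3]. The sharpest of this type that I know is due to Lee and Kim [4]:

$$p^*(\rho)\le\exp\Big(-\frac{(1-\mu^2)n\rho^2}{2\Gamma_n}\Big),\qquad \Gamma_n=1+\frac3{2n}+O(n^{-2}).$$

They prove that two-valued vectors maximize the moment generating function. They show that the best constant in their generating-function bound lies between $1+1/n$ and $\Gamma_n$, and leave its first-order coefficient open.

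For independent signs, Eaton, Pinelis, and Bentkus and Dzindzalieta developed sharp tail comparisons [5–7]. Applying bounds for the whole cube to our problem gives the correct exponential rate. However, it loses a factor that tends to infinity, of order $n\rho$ for Chernoff's bound. Tail estimates for a given population, such as [8, 9], do not determine the maximum over $y$.

### New results

For $0<\rho<1$ define

$$I(u)=\tfrac{1+u}2\log(1+u)+\tfrac{1-u}2\log(1-u),\qquad r=\sqrt{\mu^2+\rho^2(1-\mu^2)},\qquad T=\operatorname{artanh}r,$$

$$\boxed{\ \Lambda=\frac{1+r}{1-r}\cdot\frac{e^{-n(I(r)-I(\mu))}}{\rho\sqrt{2\pi n}}\ }$$

Let $\zeta$ be the fractional part of $n(1-r)/2$.

**Theorem 1 (main theorem).** *Along any sequence of triples $(n,m,\rho)$ with $n\rho^2\to\infty$ and $\limsup r<1$,*

$$e^{-\min\{2T\zeta,\ (1-\zeta)(\sinh 2T-2T)\}}-o(1)\ \le\ \frac{p^*(\rho)}{\Lambda}\ \le\ 1+o(1).$$

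*In particular, $p^*(\rho)\sim\Lambda$ if $n(1-r)/2$ is an integer, and also if $r\to0$.*

For every $\zeta$, the exponential on the left is at least $\exp(-2T(1-2T/\sinh2T))$. This exceeds $0.96$ for $r\le0.3$ and $0.82$ for $r\le0.5$.

**Corollary 2.** *In the setting of Theorem 1, put $\chi=n(\mu^2\rho^2/3+\rho^4/6)$. If $\chi\to\infty$, then $p^*/\hat p_1\to\infty$. If $\chi$ is bounded, then $p^*/\hat p_1=e^\chi+o(1)$, and for $j=1,2$,*

$$p^*\le(e^\chi+o(1))\,\hat p_j,\qquad \operatorname{Var}_j\le(e^\chi-1+o(1))\,\hat p_j^{\,2}.$$

Thus the t-test p-value is asymptotically conservative for every data set exactly when $\chi\to0$. For bounded $\chi$, the relative error property observed in [1] holds, and $p/\hat p_2$ is bounded on $\mathbb Y_2$.

The remaining results hold for every $n$. For $1\le k<n$ and $l=n-k$, let $y^{(k)}\in\mathbb S$ have its first $k$ coordinates equal to $\sqrt{l/(nk)}$ and the others equal to $-\sqrt{k/(nl)}$. Then

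$$H_k:=\langle x,y^{(k)}\rangle=\frac{A_k-k\mu}{\sqrt{kl(1-\mu^2)}},\qquad A_k=\sum_{i\le k}\varepsilon_i,\tag{1}$$

is a rescaled hypergeometric variable. Put

$$Q(s)=\max_k\mathbb P(H_k\ge s),\qquad Q^\circ(\rho)=\inf_{b>0}\sup_{s\in\mathbb R}e^{b(s-\rho)}Q(s),\qquad c_5=5!\,(e/5)^5<5.7.$$

**Theorem 3.**

(a) *If $f\in C^4(\mathbb R)$ and $f^{(4)}$ is convex, then $\max_{y\in\mathbb S}\mathbb Ef(\langle x,y\rangle)=\max_k\mathbb Ef(H_k)$.*

(b) *$Q(\rho)\le p^*(\rho)\le c_5\,Q^\circ(\rho)$.*

The function $Q^\circ$ is the least log-concave majorant of $Q$. Hence no log-concave upper bound on $p^*$ improves (b) by more than a factor $5.7$. It is computed once per design, from the convex hull of $O(n^2)$ points. Evaluated at the observed correlation, $c_5Q^\circ$ is a valid p-value that needs neither sampling nor a reference distribution.

**Theorem 4.**

(a) *If $X_1,\dots,X_n\in[-1,1]$ are exchangeable and $\sum a_i=0$, then*
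$$\mathbb E\,e^{\sum a_iX_i}\le\exp\Big(\frac n{n-1}\cdot\frac{\|a\|^2}2\Big).$$

(b) *Let $n=2m$ and let $Z$ be standard normal. If $f\in C^4$ and $f^{(4)}$ is nonnegative, convex and of polynomial growth, then $\mathbb Ef(\sqrt{n-1}\,\langle x,y\rangle)\le\mathbb Ef(Z)$ for all $y\in\mathbb S$. Consequently*
$$p^*(\rho)\le c_5\,\mathbb P(Z\ge\rho\sqrt{n-1}).$$

Part (a) replaces $\Gamma_n$ by $n/(n-1)$. By the lower bounds in [4, Proposition 1], this is optimal for even $n$, and the coefficient left open there equals $1$.

In (b), $\sqrt{n-1}\,\langle x,y\rangle$ has variance exactly $1$. Combining the martingales of [3, 4] with Pinelis's normal domination theorem [10] would inflate that variance. The example $n=4$, $\rho=1$ shows that $c_5$ cannot be lowered to $4$.

I do not determine the best constant in Theorem 4(b), or the exact dependence on $\zeta$ in Theorem 1 when $r$ stays away from $0$.

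Auxiliary notation below is local to each section.

## 2. Proof of Theorem 1

Put $\beta=\rho\sqrt{1-\mu^2}=\sqrt{r^2-\mu^2}$, so that $n\beta^2\to\infty$. We use

$$I(r)=rT-\log\cosh T,\qquad I'(r)=T,\qquad I''(r)=\frac1{1-r^2},\qquad e^{2T}=\frac{1+r}{1-r}.$$

Stirling's formula gives, as $k\to\infty$ with $|u|$ bounded away from $1$,

$$\binom{k}{k(1+u)/2}\sim2^ke^{-kI(u)}\sqrt{\frac2{\pi k(1-u^2)}}.\tag{2}$$

### 2.1 Upper bound

We tilt exponentially and then recover the missing polynomial factor, a strategy related to Talagrand's [11]. The sharp constant comes from the following theorem, stated after rescaling.

> **Graham–Vaaler [12].** For each $h>0$ there is a continuous integrable function $F$ such that $F(s)\ge e^{-s}\mathbf 1_{s\ge0}$ for all real $s$, $\int F=h/(1-e^{-h})$, and $\hat F(\omega)=\int F(s)e^{-i\omega s}ds$ vanishes for $|\omega|\ge2\pi/h$.

Take any sequence of vectors $y\in\mathbb S$. Passing to a subsequence, assume $T\to T_\infty\in[0,\infty)$. Fix $B>T_\infty$ and $h>4B$. The positive constants $c,C$ below may depend on $T_\infty,B,h$, and $n$ is large.

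**Step 1: tilting.** Set $t_i=(T/r)(\mu+\beta\sqrt n\,y_i)$. Then

$$\sum t_i^2=nT^2,\qquad V_0:=\sum(t_i-\bar t)^2=n\beta^2T^2/r^2\to\infty.$$

Let $S=\sum t_i\varepsilon_i-nTr$ and $M=\sum\varepsilon_i-n\mu$. When $M=0$, the event $\langle x,y\rangle\ge\rho$ is the event $S\ge0$. Let $\tilde{\mathbb E}$ denote expectation for independent signs with means $\tanh t_i$. Then

$$Np(y,\rho)=2^ne^{-nI(r)}\mathcal E,\qquad \mathcal E=e^{-D}\,\tilde{\mathbb E}[e^{-S};\,S\ge0,\ M=0],\tag{3}$$

where $D=n\log\cosh T-\sum\log\cosh t_i$.

**Step 2: large coordinates are controlled by $D$.** The function $L(s)=\log\cosh\sqrt s$ is strictly concave on $[0,\infty)$. Since $\sum t_i^2=nT^2$, we have $D=\sum d(t_i^2)$, where

$$d(s)=L(T^2)+L'(T^2)(s-T^2)-L(s)\ge0.$$

For $s\ge B^2$, convexity of $d$ gives $d(s)\ge d(B^2)(s-T^2)/(B^2-T^2)\ge c(1+s)$.

Let $G=\{i:|t_i|\le B\}$ and $n'=|G|$, so that $n'\ge n(1-T^2/B^2)\ge cn$. Let $\bar t_G$ be the mean of $t_i$ over $G$, and put $V=\sum_G(t_i-\bar t_G)^2$. Then $V\le V_0\le V+4\sum_{i\notin G}t_i^2$. Hence

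$$n-n'\le CD,\qquad 0\le V_0-V\le CD.\tag{4}$$

**Step 3: Fourier inversion.** Put $\sigma=1/\cosh B$. Since $|\tilde{\mathbb E}e^{i\theta\varepsilon_j}|^2=1-\sin^2\theta/\cosh^2t_j$ and $M$ is an even integer,

$$\big|\tilde{\mathbb E}[e^{i\omega S};M=0]\big|\le J(\omega):=\frac1\pi\int_0^\pi\exp\Big(-\frac{\sigma^2}2\sum_{j\in G}\sin^2(\omega t_j+\alpha)\Big)d\alpha.$$

Let $K(s)=\pi^{-1}\int_0^\pi e^{-s\sin^2\alpha}d\alpha$, so that $K(s)\sim(\pi s)^{-1/2}$ as $s\to\infty$.

If $D>\sqrt{V_0}$, then $\mathcal E\le e^{-\sqrt{V_0}}K(\sigma^2n'/2)=o((nV_0)^{-1/2})$.

Suppose instead that $D\le\sqrt{V_0}$. Then (4) gives $n'\sim n$ and $V\sim V_0$. Using the majorant $F$ and $|\hat F|\le\int F$, we get

$$\mathcal E\le\frac h{1-e^{-h}}\cdot\frac1{2\pi}\int_{-2\pi/h}^{2\pi/h}J(\omega)\,d\omega.\tag{5}$$

**Step 4: the integral.** Let $R=|\sum_Ge^{2i\omega t_j}|$. After a shift of $\alpha$,

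$$J(\omega)=e^{-\sigma^2(n'-R)/4}K(\sigma^2R/2)=\frac{e^{-\sigma^2n'/4}}\pi\int_0^\pi\cosh\Big(\frac{\sigma^2R\cos2\alpha}4\Big)d\alpha.$$

This expression increases with $R$. On the range of (5), for $i,j\in G$ we have $|\omega(t_i-t_j)|\le2B|\omega|\le4\pi B/h<\pi$. Since $(\sin u)/u$ decreases on $[0,\pi]$,

$$n'^2-R^2=4\sum_{i<j\in G}\sin^2\big(\omega(t_i-t_j)\big)\ge\frac{\sin^2(2B\omega)}{B^2}\,n'V.$$

Therefore $n'-R\ge q(\omega):=V\sin^2(2B\omega)/(2B^2)$. Also $cV\omega^2\le q(\omega)\le n'/2$, the upper bound because $V\le n'B^2$. It follows that

$$J(\omega)\le e^{-\sigma^2q(\omega)/4}\,K\big(\sigma^2(n'-q(\omega))/2\big).$$

Substitute $\omega=w/\sqrt V$. For fixed $w$ we have $q\to2w^2$, so dominated convergence gives

$$\int_{-2\pi/h}^{2\pi/h}J(\omega)\,d\omega\le(1+o(1))\frac{\sqrt{2\pi}}{\sigma\sqrt V}\sqrt{\frac2{\pi\sigma^2n}}=\frac{2+o(1)}{\sigma^2\sqrt{nV_0}}.$$

In both cases of Step 3, therefore,

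$$\limsup\ \pi\sqrt{nV_0}\,\mathcal E\le\frac{h\cosh^2B}{1-e^{-h}}.$$

Let $B\downarrow T_\infty$ and $h\downarrow4T_\infty$. The function $4T\cosh^2T/(1-e^{-4T})=e^{2T}T/r$ is continuous in $T$, with value $1$ at $0$. Thus $\mathcal E\le(1+o(1))e^{2T}/(\pi n\beta)$. Inserting this in (3) and applying (2) to $N$ gives $p(y,\rho)\le(1+o(1))\Lambda$. ∎

### 2.2 Lower bound

By (1), $p^*\ge\mathbb P(A_k\ge\vartheta(k))$ for every $k$, where $\vartheta(k)=k\mu+\beta\sqrt{k(n-k)}$. Put

$$k_*=\frac{n(r+\mu)}{2r},\qquad l_*=n-k_*,\qquad\kappa=\frac{k_*l_*}n=\frac{n\beta^2}{4r^2}.$$

Then $\kappa\le\min(k_*,l_*)$ and $\kappa r^2\to\infty$. The concave function $\vartheta$ has its maximum $k_*r$ at $k_*$, and $\vartheta''(k)=-\beta n^2/(4(kl)^{3/2})$. So for $\Delta=o(\kappa)$,

$$\vartheta(k_*+\Delta)=k_*r-(1+o(1))\frac{r\Delta^2}{4\kappa}.\tag{6}$$

Let $k=k_*+\Delta$ and $k_*r+w$ be integers of the same parity, with $\Delta=O(\sqrt{\kappa/r})$ and $w=O(1/r)$. Then

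$$\mathbb P(A_k=k_*r+w)=\frac1N\binom k{k(1+u)/2}\binom l{l(1-v)/2},\qquad u=r+\frac{w-r\Delta}k,\quad v=r+\frac{w+r\Delta}l.$$

We have $\Delta=o(\kappa)$, $w=o(\sqrt\kappa)$ and $r\Delta=O(\sqrt\kappa)$. Taylor's formula gives

$$kI(u)+lI(v)=nI(r)+2Tw+\frac{r^2\Delta^2}{2\kappa(1-r^2)}+o(1).$$

Now apply (2), together with $\sinh2T=2r/(1-r^2)$ and $1-e^{-4T}=4r/(1+r)^2$. Uniformly in these ranges,

$$\mathbb P(A_k=k_*r+w)\sim\Lambda\,(1-e^{-4T})\exp\Big(-2Tw-\frac{r\Delta^2}{4\kappa}\sinh2T\Big).$$

Suppose that $|w_0|\le1$, and that $k_*r+w_0\ge\vartheta(k)$ is an integer with the parity of $k$. Sum over $w=w_0+2i$ for $0\le i\le L/r$, and then let the constant $L$ tend to infinity. Since $T\ge r$, we obtain

$$\frac{p^*}\Lambda\ge\exp\Big(-2Tw_0-\frac{r\Delta^2}{4\kappa}\sinh2T\Big)-o(1).$$

Because $k_*r=m-n(1-r)/2$, the number $k_*r+\zeta$ is an integer. We make two choices, adjusting $k$ to have the required parity.

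- Take $w_0=\zeta$ and $|\Delta|\le1$. This gives the exponent $-2T\zeta$.
- Fix $\eta>0$. Take $w_0=\zeta-1$ and $\Delta=\sqrt{4\kappa(1-\zeta+\eta)/r}+O(1)$, which is admissible by (6). Letting $\eta\downarrow0$ gives the exponent $-(1-\zeta)(\sinh2T-2T)$. ∎

## 3. Proof of Corollary 2

Integration by parts shows that, when $d\rho^2\to\infty$, a cap of height $\rho$ on the $d$-sphere has normalized measure

$$(1+o(1))\frac{(1-\rho^2)^{d/2}}{\rho\sqrt{2\pi d}}.\tag{7}$$

With $d=n-2$ this is $\hat p_1$. Put $E=-\frac12\log(1-\rho^2)-I(r)+I(\mu)$. By Theorem 1, $p^*/\hat p_1\asymp e^{nE}$, and $p^*/\hat p_1\sim e^{nE}$ if $r\to0$. For fixed $\mu$, $E$ vanishes at $\rho=0$, and

$$\frac{\partial E}{\partial(\rho^2)}=\frac1{2(1-\rho^2)}\Big(1-\frac{2T}{\sinh2T}\Big).$$

The bracket is of order $r^2$, and is asymptotic to $2r^2/3$ as $r\to0$. Hence $nE\asymp\chi$, and $nE\sim\chi$ if $r\to0$. Since $n\rho^2\to\infty$, bounded $\chi$ forces $r\to0$. This proves the claims about $p^*/\hat p_1$.

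Now let $\chi$ be bounded, and pass to a subsequence on which $n\rho^4\to c$. Put $U=\langle x,x_0\rangle$. By the hypergeometric central limit theorem, $\sqrt n\,U$ converges in law to $Z$. Given $x$ with $|U|<1$, the set $\{y\in\mathbb Y_2:\langle x,y\rangle\ge\rho\}$ is a cap on an $(n-3)$-sphere. By [1, Lemma 2], its height $\rho'>0$ satisfies

$$\rho'^2=\frac{\rho^2(1-U)}{(1-\rho^2)(1+U)}.$$

For $U=z/\sqrt n$ with $z$ bounded, $\rho'^2-\rho^2=\rho^4-2\rho^2z/\sqrt n+o(1/n)$. By (7), the measure of this cap divided by $\hat p_1$ tends to $e^{\sqrt c\,z-c/2}$, locally uniformly in $z$. Averaging over $x$ gives

$$\liminf\hat p_2/\hat p_1\ge\mathbb Ee^{\sqrt cZ-c/2}=1.$$

Finally, $0\le p\le p^*$ implies $\operatorname{Var}_j\le\hat p_j(p^*-\hat p_j)$. ∎

## 4. Proof of Theorem 3

**(a)** This extends the three-coordinate argument that Lee and Kim [4] give for exponentials.

Put $\xi_i=(1+\varepsilon_i)/2$. After rescaling $f$, the objective is $\mathbb Ef(\sum y_i\xi_i)$. By mollifying $f$ and adding a small multiple of $s^6$, we may assume that $f$ is smooth with $f^{(6)}>0$.

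Suppose a maximizer $y$ has three distinct coordinates, say $y_1,y_2,y_3$. For small $\tau$, replace them by the three real roots $z_i(\tau)$ of $\prod_{i\le3}(z-y_i)=\tau$. This preserves their sum $a$ and their sum of squares, so the vector stays in $\mathbb S$.

Let $R=\sum_{i>3}y_i\xi_i$. By exchangeability, the objective equals a constant plus $\sum_{i\le3}\phi(z_i)$, where

$$\phi(z)=\mathbb E[f(z+R);\ (\xi_1,\xi_2,\xi_3)=(1,0,0)]+\mathbb E[f(a-z+R);\ (\xi_1,\xi_2,\xi_3)=(0,1,1)].$$

At least one of these events has positive probability, so $\phi^{(6)}>0$. Also $z_i'=1/\prod_{j\ne i}(z_i-z_j)$. In divided-difference notation,

$$\frac d{d\tau}\sum\phi(z_i)=\phi'[z_1,z_2,z_3],$$

$$\frac{d^2}{d\tau^2}\sum\phi(z_i)=\sum_iz_i'\,\phi'[z_1,z_2,z_3,z_i]=\phi'[z_1,z_2,z_3,z_1,z_2,z_3].$$

The last expression is a value of $\phi^{(6)}/5!$, so it is positive. This contradicts maximality. A maximizer is therefore two-valued, and hence a permutation of some $y^{(k)}$.

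**(b)** The lower bound is immediate. For the upper bound we use the passage from moments to tails of Pinelis and Bentkus [10, 13]. Fix $b>0$, and put $A=\sup_se^{b(s-\rho)}Q(s)$ and $t=\rho-5/b$. Markov's inequality and part (a), applied to $f(s)=(s-t)_+^5$, give

$$p^*(\rho)\le(b/5)^5\max_k\mathbb E(H_k-t)_+^5\le(b/5)^5A\int_t^\infty5(s-t)^4e^{-b(s-\rho)}ds=c_5A.\tag{8}$$

Take the infimum over $b$. ∎

## 5. Proof of Theorem 4(a)

The average of $\exp\sum a_iX_{\pi(i)}$ over permutations $\pi$ is convex in $X$, so it is largest at a vertex of $[-1,1]^n$. The two constant vertices give the value $1$, so we may take $X=\varepsilon$. By Theorem 3(a), we may also take $a=\|a\|y^{(k)}$. Then

$$\sum a_i\varepsilon_i=2\|a\|\sqrt{n/(kl)}\,(J-\mathbb EJ),$$

where $J$ counts the plus signs among the first $k$ coordinates.

The second derivative of the log moment generating function of $J$ is its variance $V$ under a tilted law

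$$\pi_j\propto\binom kj\binom l{m-j}e^{\theta j}.$$

It suffices to prove that $V\le V_*:=kl/(4(n-1))$ for every $\theta$. By symmetry assume $k\le l$. The case $k=1$ is clear, since then $V_*=1/4$.

**The case $k=2$.** We have $V=\pi_1(1-\pi_1)+4\pi_0\pi_2$ and $V\le1-\pi_1$. Also

$$\frac{4\pi_0\pi_2}{\pi_1^2}=1-\frac{n-1}{m(n-m)}\le1-\frac{4(n-1)}{n^2}.$$

So $V\le\min\{1-\pi_1,\ \pi_1-4(n-1)\pi_1^2/n^2\}$. Both expressions equal $V_*$ at $\pi_1=n/(2(n-1))$. The first is decreasing. The second increases up to that point, because $n\ge4$. Hence $V\le V_*$.

**The case $k\ge3$.** Write the tilted means of $J,\ k-J,\ m-J,\ l-m+J$ as

$$A=\tfrac k2(1+u),\quad B=\tfrac k2(1-u),\quad C=\tfrac l2(1-v),\quad D=\tfrac l2(1+v).$$

Summing $j(l-m+j)\pi_j=e^\theta(k-j+1)(m-j+1)\pi_{j-1}$ gives the classical identity $AD+V=e^\theta(BC+V)$.

Since $V\to0$ as $\theta\to\pm\infty$, its maximum is attained at a point where $V'=0$. We have $A'=D'=V$ and $B'=C'=-V$. Logarithmic differentiation of the identity at that point gives

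$$\frac{(A+D)V}{AD+V}+\frac{(B+C)V}{BC+V}=1.$$

Suppose that $V>V_*$ there. Replacing $V$ by $V_*$ makes the left side less than $1$. After clearing denominators, this reads

$$(l-1)u^2+(k-1)v^2<2uv+(n-1)u^2v^2.\tag{9}$$

Under the tilt, the signs have nonpositive pairwise covariances. This is Newton's inequality $e_me_{m-2}\le e_{m-1}^2$ for the elementary symmetric polynomials in the other $n-2$ weights. Hence $V\le k(1-u^2)/4$ and $V\le l(1-v^2)/4$. With $V>V_*$, these give $(n-1)u^2<k-1$ and $(n-1)v^2<l-1$.

So $(n-1)u^2v^2$ is at most the smaller of the two terms on the left of (9). Since $k,l\ge3$, the quantity $2uv$ is at most the larger. This contradicts (9). ∎

## 6. Proof of Theorem 4(b)

For $k+l=n$ even, let $X_{k,l}$ be the symmetric hypergeometric variable with mass function

$$q_{k,l}(z)=\binom k{k/2+z}\binom l{l/2-z}\Big/\binom n{n/2},\qquad z\in\tfrac k2+\mathbb Z.$$

Its variance is $\sigma^2=kl/(4(n-1))$. By (1), $\sqrt{n-1}\,H_k$ has the law of $X_{k,l}/\sigma$.

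**Lemma 5.** *If $X=X_{k,l}$ and $\psi=f^{(4)}$ is nonnegative and convex, then $\mathbb E[Xf'(X)]\le\sigma^2\,\mathbb Ef''(X)$.*

The lemma implies Theorem 4(b). Put $X_\tau=\sqrt\tau X+\sqrt{1-\tau}\,\sigma Z$, with $Z$ independent of $X$. Gaussian integration by parts, and the lemma applied conditionally on $Z$, give

$$\frac d{d\tau}\mathbb Ef(X_\tau)=\frac{\mathbb E[Xf'(X_\tau)]}{2\sqrt\tau}-\frac{\sigma^2}2\mathbb Ef''(X_\tau)\le0\qquad(0<\tau<1).$$

Thus $\mathbb Ef(X)\le\mathbb Ef(\sigma Z)$. Theorem 3(a) extends this comparison to every $y\in\mathbb S$.

The function $s\mapsto\mathbb P(Z\ge s\sqrt{n-1})$ is log-concave, so it lies below its tangent exponential at $\rho$. The computation in (8) then gives the tail bound.

**Proof of Lemma 5.** Assume $k\le l$, and let $Y=X_{k-1,l-1}$. Let $U,U'$ be uniform on $[-\frac12,\frac12]$, and let $V$ have density $6(\frac14-v^2)$ on that interval. These three variables are independent of each other and of everything else.

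**Step 1: two identities.** From the definition,

$$q_{k-1,l-1}(z\mp\tfrac12)=q_{k,l}(z)\,\frac{(k/2\pm z)(l/2\pm z)}{n\sigma^2}.$$

Subtracting these two relations gives the zero-bias identity (compare [14])

$$\mathbb E[X\varphi(X)]=\sigma^2\,\mathbb E\varphi'(Y+U).\tag{10}$$

Adding them with weights $(n/2\mp z)/(n-1)$ gives a coupling in which, given $Y$,

$$X=Y\pm\tfrac12\quad\text{with probability}\quad\tfrac12\mp\frac Y{n-1}.\tag{11}$$

Put $h=f''$. By (10), we must show that $\mathbb Eh(X)\ge\mathbb Eh(Y+U)$. The coupling (11) and the remainder formula for the trapezoid rule give

$$\mathbb Eh(X)-\mathbb Eh(Y+U)=\frac{\mathbb E\psi(Y+V)}{12}-\frac{\mathbb E\big[Y\big(h(Y+\frac12)-h(Y-\frac12)\big)\big]}{n-1}.$$

If $k=1$, then $Y=0$ and we are done. Otherwise let $W=X_{k-2,l-2}$. By (10) applied to $Y$, the subtracted term equals

$$\frac{(k-1)(l-1)}{4(n-1)(n-3)}\,\mathbb E\psi(W+U+U').$$

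Put $\nu=n/2-1$ and $g=\nu^2/(2(4\nu^2-1))$. Since $(k-1)(l-1)\le\nu^2$, it suffices to prove

$$\mathbb E\psi(Y+V)-6g\,\mathbb E\psi(W+U+U')\ge0.\tag{12}$$

Both random variables are symmetric, so we may take $\psi$ even. It is then a nonnegative constant plus a positive mixture of the functions $(|z|-t)_+$ with $t\ge0$. Constants satisfy (12), because $6g\le1$. By symmetry, it remains to treat $\psi(z)=(z-t)_+$ with $t\ge0$.

**Step 2: conditioning on $W$.** Let $q$ be the mass function of $W$. Its support lies in $|z|\le(\nu-1)/2$. By (11), given $W=z$ we have $Y=z+\frac12$ with probability $b_z=\frac12-z/(2\nu-1)$, and $Y=z-\frac12$ otherwise. With $j=(\nu+1)/2-z\ge1$,

$$\delta_z:=b_z-2g=g\,\frac{(4j-3)\nu+2j-2}{\nu^2}>0.\tag{13}$$

The left side of (12) equals $\sum_zq(z)\Delta_z(z-t)$, where

$$\Delta_z(s)=b_z\,\mathbb E(s+\tfrac12+V)_++(1-b_z)\,\mathbb E(s-\tfrac12+V)_+-6g\,\mathbb E(s+U+U')_+.$$

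For $s\le-1$ this vanishes. For $s\ge1$ it equals $(1-6g)s-z/(2\nu-1)$. That is nonnegative, because

$$1-6g=\frac{\nu^2-1}{4\nu^2-1}\ge\frac{\nu-1}{2(2\nu-1)}.$$

For $0\le s\le1$, put $w=s^3-s^4/2$. Then $\mathbb E(s-\frac12+V)_+=w$ and $\mathbb E(s-1+U+U')_+=s^3/6$, and we obtain

$$\Delta_z(s-1)=\delta_zw+gs^3(1-s)\ge0,$$

$$\Delta_z(s)=\delta_z(\tfrac12+s-w)+w-g\big(s+3s^2+s^3(1-s)\big).$$

So the only term that can be negative is the one with $s=z-t\in(0,1)$, if such a support point $z$ exists. We show that its left neighbour compensates for it.

**Step 3: pairing two terms.** For this $z$ we have $z\ge\frac12$. Hence $\lambda:=\nu/j$ satisfies $2\le\lambda\le\nu$. The numbers $k/2-z$ and $l/2-z$ have mean $j$. By convexity of $a\mapsto\log(1+(2z-1)/a)$,

$$\frac{q(z-1)}{q(z)}=\Big(1+\frac{2z-1}{k/2-z}\Big)\Big(1+\frac{2z-1}{l/2-z}\Big)\ge\Big(1+\frac{2z-1}j\Big)^2=(\lambda-1)^2.$$

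By (13), $\delta_z\ge g/\lambda$ and $\delta_{z-1}\ge4g/\lambda$. Also $1/g=8-2/\nu^2\ge8-1/\lambda$. Substituting these bounds gives

$$\frac\lambda g\Big[\Delta_z(s)+\frac{q(z-1)}{q(z)}\Delta_{z-1}(s-1)\Big]\ge P(\lambda s),$$

where

$$P(\xi)=(1-s)\xi^3+2s\xi^2-(1+3s)\xi+\tfrac12+s+2s^3-s^4.$$

It remains to check that $P(\xi)\ge0$ for $\xi\ge0$ and $0\le s\le1$. Put $c=(3+2s)/5$. Then

$$P(\xi)=P(c)+P'(c)(\xi-c)+\big[(1-s)(\xi+2c)+2s\big](\xi-c)^2,$$

and the bracket is at least $1$. With all decimals exact,

$$P'(c)=0.08(1-s)(1-2s+6s^2)=0.08\big[1-s(3-8s+6s^2)\big]\in[0,\,0.08],$$

$$P(c)=0.116-0.264s-0.384s^2+2.096s^3-1.064s^4.$$

Using $s^4\le s^3$, we conclude that

$$\begin{aligned}P(\xi)&\ge P(c)-\tfrac14P'(c)^2\ \ge\ 0.114-0.264s-0.384s^2+s^3\\&=(s-0.45)^2(s+0.516)+0.00951-0.0021s\ >\ 0.\end{aligned}$$

This proves (12), and with it the lemma. ∎
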